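\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{rem}[prop]{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ran}{ran}
\def\dF{{\det}_F}
\def\dz{{\det}_\zeta}
\def\Ss{\mathcal S}
\def\Kk{\mathcal K}
\def\Aa{\mathcal A}
\def\Rr{\mathcal R}
\def\Zz{\mathcal Z}
\def\Mm{\mathcal M}
\def\wG{\widehat G}
\def\la{\langle}
\def\ra{\rangle}
\def\pdo{$\psi$do}

\begin{document}

\title[Determinants of well-posed boundary problems]{Zeta Determinants and Eigenvalue Products for Well-Posed Boundary Problems}
\author{Claude}
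\date{Autonomous unpublished manuscript}

\begin{abstract}
Scott expressed the relative $\zeta$-determinant of Dirac Laplacians as a Fredholm determinant on the boundary, for product geometry and smoothing perturbations of the Calder\'on projection. We find the exact Schatten range of this formula, with and without product structure. We also compute the local correction that it needs for any invertible well-posed problem for any first-order elliptic operator. For trace class changes of the boundary condition no regularization is needed: the product of the ratios of the eigenvalues converges.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the way in which the determinant of the Laplacian $\Delta_P=D_P^*D_P$ of a first-order elliptic boundary problem depends on the boundary condition $P$. Let $C$ be the Calder\'on projection and let $S(P)=PC:\ran C\to\ran P$. Scott \cite[Theorem A]{Sc02} proved that
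\begin{equation}\label{scott}
\dz(\Delta_P,\Delta_C)=\dF\big(S(P)^*S(P)\big),
\end{equation}
where the left side is the ratio $\dz\Delta_P/\dz\Delta_C$. He assumed that $D$ is of Dirac type, that the geometry is a product near the boundary, and that $P-C$ is a pseudodifferential operator (\pdo) which is smoothing, or of order less than minus the dimension of the manifold.

Each side of \eqref{scott} makes sense much more widely. The right side exists exactly when $P-C$ is Hilbert--Schmidt. For Dirac operators the left side exists for every well-posed $P$, by a theorem of Grubb \cite{Gr03}. We determine how far \eqref{scott} extends, and what replaces it beyond that range.

Let $X$ be a compact Riemannian manifold of dimension $n=d+1\ge2$ with boundary $Y$. Let $D:C^\infty(X,E^1)\to C^\infty(X,E^2)$ be any first-order elliptic differential operator between Hermitian bundles. We assume that neither $D$ nor $D^*$ has a non-zero solution vanishing on $Y$, since otherwise no realization of $D$ is invertible. On a collar, with $\tau$ the distance to $Y$, we write
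\[
D=\sigma(\partial_\tau+\Aa_\tau).
\]
We say that $D$ is of \emph{Dirac type} if $\sigma$ is unitary on $Y$ and the principal symbol $a$ of $\Aa_0$ is Hermitian. The \emph{product case} is that in which, moreover, the metrics, $\sigma$ and $\Aa_\tau=A=A^*$ are independent of $\tau$ near $Y$.

Let $H_Y$ be $L^2(Y,E^1)$ with the inner product $\int_Y\la|\sigma|\phi,\psi\ra$, where $|\sigma|=(\sigma^*\sigma)^{1/2}$. For Dirac type this is the usual inner product. We take $C$ to be the orthogonal projection of $H_Y$ onto the Cauchy data space $H$ of $D$, and we write $P^\perp=1-P$. Let $Gr(D)$ be the set of \emph{all} orthogonal projections $P$ of $H_Y$ for which $S(P)$ is invertible. For $P\in Gr(D)$, let $D_P$ be $D$ on the domain
\[
\{u\in L^2:\ Du\in L^2,\ u|_Y\in\ker P\subset H_Y\}.
\]
The classical \pdo s in $Gr(D)$ give precisely the invertible boundary problems that are well-posed in the sense of Seeley. In general we require no regularity of $P$.

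The operator $\Delta_P$ has discrete spectrum $0<\lambda_1(P)\le\lambda_2(P)\le\cdots$. For large $\re s$ put
\[
\zeta(P_1,P_0,s)=\Tr\Delta_{P_1}^{-s}-\Tr\Delta_{P_0}^{-s}.
\]
If this function continues meromorphically to $\re s>0$ and equals $z_0+z_1s+o(s)$ as $s\downarrow0$, we set $\dz(\Delta_{P_1},\Delta_{P_0})=e^{-z_1}$. This is the ratio of the two $\zeta$-determinants whenever they exist. The existence of the relative determinant is part of each statement below.

\begin{thmA}
Let $D$ be any first-order elliptic operator as above, and let $P_0,P_1\in Gr(D)$ differ by a trace class operator. With $S_i=S(P_i)$,
\[
\lim_{N\to\infty}\prod_{j=1}^N\frac{\lambda_j(P_1)}{\lambda_j(P_0)}
=\dz(\Delta_{P_1},\Delta_{P_0})
=\dF\big(S_1^*S_1(S_0^*S_0)^{-1}\big).
\]
\end{thmA}

Neither $P_i$ need be close to $C$. Even in the setting of \cite{Sc02} this says more than \eqref{scott}, since it removes the regularization. Next, let $\Ss_p$ denote the Schatten classes.

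\begin{thmB}
Formula \eqref{scott} holds for every $P\in Gr(D)$ with $P-C\in\Ss_p$, where $p$ is given by the table.
\begin{center}
\begin{tabular}{|l|c|}\hline
Class of operators & Exponent $p$\\ \hline
Product case, any $n$ & $2$\\
Dirac type, $n\le3$ & $2$\\
Dirac type, $n\ge4$ & $(n-1)/(n-2)$\\
First-order elliptic, any $n$ & $1$\\ \hline
\end{tabular}
\end{center}
In no row, and in no dimension, can $p$ be increased.
\end{thmB}

In the first two rows \eqref{scott} thus holds whenever its right side is defined. In the last two rows it can be false although both sides are defined. The next theorem gives the discrepancy.

Put $W=1+\nabla^*\nabla$ on $H_Y$, for a unitary connection $\nabla$. For a classical \pdo\ $F$ on $Y$, let $\Tr^WF$ be the constant term of $\Tr(FW^{-s})$ at $s=0$. Let $\res F=(2\pi)^{-d}\int_{S^*Y}\tr f_{-d}$ be its Wodzicki residue.

\begin{thmC}
Let $D$ be any first-order elliptic operator as above, and let $P\in Gr(D)$ be any classical \pdo. Then $\zeta(P,C,s)$ is regular at $0$, and
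\begin{align}
\zeta(P,C,0)&=-\tfrac14\res\log\big(1-(P-C)^2\big),\label{C0}\\
\log\dz(\Delta_P,\Delta_C)&=\tfrac12\Tr^W\log\big(1-(P-C)^2\big)-\res\Rr .\label{C1}
\end{align}
Here $\Rr$ is the classical \pdo\ \eqref{Rdef}. Its residue is local: it is an integral over $Y$ determined by finite jets of $D$, of the metrics and of the symbols of $P$ and $W$.

If $P-C$ is Hilbert--Schmidt and $\ker P$ is the graph of $T:H^\perp\to H$, then
\begin{equation}\label{C2}
\dz(\Delta_P,\Delta_C)=\dF\big(S(P)^*S(P)\big)\,e^{-2\re\res(T^*B)},
\end{equation}
where $B$ is the \pdo\ \eqref{Bdef}, which depends only on $D$.
\end{thmC}

For geometric operators the correction detects the second fundamental form of $Y$.

\begin{thmD}
Let $D$ be the Dirac operator of a Dirac bundle, or its chiral part, and let $E^1$ have rank $\ell$.

{\rm(1)} Let $n\ge4$. Then \eqref{scott} holds for all classical \pdo s $P\in Gr(D)$ with $P-C$ of order at most $2-n$ if and only if $Y$ is totally umbilic.

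{\rm(2)} Let $n=3$. Suppose that $P\in Gr(D)$ differs from the Atiyah--Patodi--Singer projection by a classical \pdo\ of order at most $-2$. With $k_1,k_2$ the principal curvatures of $Y$,
\[
\zeta(P,C,0)=\frac w2,\qquad \res\Rr=\Big(\frac32-\log2\Big)w,\qquad
w=\frac{\ell}{512\pi}\int_Y(k_1-k_2)^2 .
\]
\end{thmD}

For example, \eqref{scott} fails for some Hilbert--Schmidt perturbation of $C$ on every non-spherical solid ellipsoid in $\mathbb R^4$.

Formula \eqref{scott} grew out of the work of Scott and Wojciechowski \cite{SW}. Loya and Park \cite{LP} and Lee \cite{Le} extended it to non-invertible problems in the smooth self-adjoint Grassmannian. Huang and Lee \cite{HL} treated a special class of well-posed projections outside that Grassmannian, assuming that a certain asymptotic expansion has no constant term. These results all require a product structure. For Dirac operators the regularity assertion in Theorem C is due to Grubb \cite{Gr03}. Convergent products of eigenvalue ratios are familiar for ordinary differential operators; see for instance \cite{NP}.

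The reduction of determinants to the boundary goes back to Forman \cite{Fo} and Burghelea--Friedlander--Kappeler \cite{BFK}. We carry it out with a Weyl function, as is usual in extension theory \cite{MN}. Other borrowed ideas are credited where they occur. We treat only invertible problems. We also leave open whether, for Dirac type operators, the unregularized product converges beyond the trace class.

In \S2 we prove the abstract results on Weyl functions. In \S3 we compute the Weyl function of a boundary problem, and deduce Theorem A and the positive part of Theorem B. Theorem C is proved in \S4. In \S5 we compute the symbol of $B$, which gives Theorem D and the optimality of the table.

\section{Weyl Functions and the Relative Zeta Determinant}

In this section $H_Y$ and $\mathfrak H$ are arbitrary separable Hilbert spaces. Let $\wG=\wG^*$ on $\mathfrak H$ and $J:H_Y\to\mathfrak H$ belong to $\Ss_q$ for some $q<\infty$. For bounded self-adjoint $V$ on $H_Y$ put
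\[
\wG_V=\wG+JVJ^*,\qquad m_V(z)=zJ^*(1-z\wG_V)^{-1}J,\qquad m=m_0 .
\]
We write $\re F=(F+F^*)/2$ and $\im F=(F-F^*)/2i$. When the argument of $m_V$ is omitted it is $i\mu$, with $\mu\ge0$. We assume that
\begin{equation}\label{W}
\|m\phi\|^2\le c_0\la(\im m)\phi,\phi\ra\quad(\mu>0),\qquad
m\to i\ \text{ strongly as }\mu\to\infty .
\end{equation}

\begin{lem}\label{l:m}
We have $(1-mV)^{-1}=1+m_VV$ and $\|m_V\|\le c_0$. With $m_V^\infty=i(1-iV)^{-1}$,
\begin{equation}\label{minf}
m_V-m_V^\infty=(1+m_VV)(m-i)(1-iV)^{-1}.
\end{equation}
In particular $m_V\to m_V^\infty$ strongly as $\mu\to\infty$.
\end{lem}

\begin{proof}
The resolvent identity gives
\begin{equation}\label{resid}
m_V=m+mVm_V=m+m_VVm,
\end{equation}
and the two algebraic assertions follow. Given $\psi$, let $\phi=\psi+Vm_V\psi$. Then $m\phi=m_V\psi$ and $\im\la m\phi,\phi\ra=\im\la m_V\psi,\psi\ra$. So \eqref{W} yields $\|m_V\psi\|^2\le c_0\|m_V\psi\|\|\psi\|$.
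\end{proof}

Let $E_V(\eta)$ be the eigenprojections of $\wG_V$. Since $\im m_V\ge\mu J^*E_V(0)J$ is bounded, $E_V(0)J=0$. Let $\rho_V$ be the positive operator-valued measure with mass $\eta^{-2}J^*E_V(\eta)J$ at $1/\eta$, for each eigenvalue $\eta\ne0$. Its support avoids a neighbourhood of $0$, and in the weak sense
\begin{equation}\label{herg}
m_V(z)=\int\Big(\frac1{x-z}-\frac1x\Big)d\rho_V(x).
\end{equation}
Consequently
\begin{equation}\label{reim}
\im m_V=\int\frac{\mu\,d\rho_V}{x^2+\mu^2},\qquad
\re m_V=-\int\frac{\mu^2\,d\rho_V}{x(x^2+\mu^2)} .
\end{equation}

\subsection{The Sharp Cut-off}
Define
\[
\Phi_V(R)=\Tr\log^+\big(R|\wG_V|\big),\qquad X_V(R)=\int_{|x|<R}\frac{d\rho_V(x)}x .
\]
The proof of the next lemma follows that of the converse of Fatou's theorem \cite{Lo}.

\begin{lem}\label{l:taub}
$\|X_V(R)\|\le2c_0$, and $X_V(R)\to V(1+V^2)^{-1}$ weakly as $R\to\infty$.
\end{lem}

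\begin{proof}
Let $h$ be the odd function equal to $x$ for $|x|<1$ and to $-1/x$ for $|x|\ge1$. By \eqref{reim},
\begin{equation}\label{hid}
X_V(R)+\re m_V(iR)=\int h(x/R)\,\frac{R\,d\rho_V(x)}{x^2+R^2}.
\end{equation}
Since $|h|\le1$, the right side lies between $\pm\im m_V(iR)$. This gives the bound.

Fix $\phi$ and put $g(z)=\la m_V(z)\phi,\phi\ra$. The functions $g(Rz)$, $R\ge1$, have non-negative imaginary part on the upper half-plane and are bounded at $z=i$, so they form a normal family. On the imaginary axis they tend to $g_\infty=\la m_V^\infty\phi,\phi\ra$. Hence they tend to $g_\infty$ everywhere.

Let $\nu_R$ be the image of $R(x^2+R^2)^{-1}\la d\rho_V\phi,\phi\ra$ under $x\mapsto x/R$. These measures have bounded mass, and
\[
\im g(Rz)=\int\frac{(1+x^2)\im z}{|x-z|^2}\,d\nu_R(x).
\]
By uniqueness in the Herglotz representation, $\nu_R$ converges weakly on $\mathbb R\cup\{\infty\}$ to $\pi^{-1}(\im g_\infty)(1+x^2)^{-1}dx$. The function $h$ is odd, bounded, and continuous on $\mathbb R\cup\{\infty\}$ except at $\pm1$. Thus $\int h\,d\nu_R\to0$. By \eqref{hid}, $X_V(R)$ tends weakly to $-\re m_V^\infty=V(1+V^2)^{-1}$.
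\end{proof}

\begin{prop}\label{p:sharp}
Let $V_t=V_0+t\dot V$. Then
\begin{equation}\label{var}
\Phi_{V_1}(R)-\Phi_{V_0}(R)=\int_0^1\Tr\big(\dot VX_{V_t}(R)\big)dt .
\end{equation}
If $\dot V$ is trace class, this is bounded in $R$, and as $R\to\infty$ it tends to
\[
\int_0^1\Tr\big(\dot VV_t(1+V_t^2)^{-1}\big)dt .
\]
\end{prop}

\begin{proof}
Formula \eqref{var} is a case of Birman--Solomyak averaging \cite{BS}, and can be seen directly. By Rellich's theorem \cite[Ch.~VII]{Ka}, the non-zero eigenvalues of $\wG_{V_t}$ are locally analytic functions $\eta(t)$. They satisfy $\dot\eta=\la J\dot VJ^*e,e\ra$, for an analytic orthonormal family of eigenvectors $e$. Locally $\Phi_{V_t}(R)$ is a finite sum of terms $\log^+(R|\eta(t)|)$. It is therefore Lipschitz, with derivative $\sum_{|\eta|>1/R}\dot\eta/\eta=\Tr(\dot VX_{V_t}(R))$ almost everywhere.

The second assertion follows from Lemma \ref{l:taub} by dominated convergence.
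\end{proof}

\subsection{The Zeta Function}
For $2\re s>q$ let
\begin{equation}\label{zPhi}
\zeta_V(s):=\tfrac12\Tr|\wG_V|^{2s}=2s^2\int_0^\infty R^{-2s-1}\Phi_V(R)\,dR .
\end{equation}
Call a smooth function on $[0,\infty)$ \emph{admissible} if its Taylor series at $0$ contains only the powers $\mu^2,\mu^4,\dots$. For a bounded admissible function $N$ with values in a Banach space, put
\[
\Mm N(s)=\frac{2\sin\pi s}{\pi}\int_0^\infty\mu^{-2s-1}N(\mu)\,d\mu,\qquad 0<\re s<1 .
\]
By Taylor's formula the integral continues to $\re s>0$ with at most simple poles at the positive integers. So $\Mm N$ is holomorphic in $\re s>0$. If $N$ is scalar and has a limit at infinity, then $\Mm N(s)$ tends to that limit as $s\downarrow0$.

By \eqref{reim}, the operator function
\begin{equation}\label{Ndef}
N_V(\mu)=-V\int_0^1\re m_{tV}(i\mu)\,dt
\end{equation}
is bounded and admissible in the operator norm.

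\begin{prop}\label{p:mellin}
For $2\re s>q$ the operator $\Mm N_V(s)$ is trace class, and
\begin{equation}\label{zmellin}
\zeta_V(s)-\zeta_0(s)=s\Tr\Mm N_V(s).
\end{equation}
\end{prop}

\begin{proof}
Put $\Zz(s)=2s\int_0^\infty\int_0^1R^{-2s-1}VX_{tV}(R)\,dt\,dR$. Uniformly in $t$, the operator $X_{tV}(R)$ vanishes for small $R$, has norm at most $2c_0$, and has rank $O(R^q)$. So $\Zz$ is holomorphic in norm for $\re s>0$, and in trace norm for $2\re s>q$. In the latter region \eqref{var} and \eqref{zPhi} give $\zeta_V-\zeta_0=s\Tr\Zz$.

For $0<\re s<1$ we have $\Mm\big[\mu^2/(x^2+\mu^2)\big](s)=|x|^{-2s}$. Also $\|\rho_{tV}([-R,R])\|\le2c_0R$ by \eqref{reim}. Fubini's theorem therefore gives
\[
\Zz(s)=V\int_0^1\!\!\int x^{-1}|x|^{-2s}\,d\rho_{tV}(x)\,dt=\Mm N_V(s).
\]
This identity persists for $\re s>0$.
\end{proof}

By \eqref{resid} we can split off the part of $N_V$ that is linear in $V$:
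\begin{equation}\label{split}
N_V=-V\re m+N_V',\qquad N'_V=-\int_0^1tV\re(m_{tV}Vm)\,dt .
\end{equation}
Replacing $m_{tV}$ and $m$ by their limits $m_{tV}^\infty$ and $i$ turns both $N_V$ and $N'_V$ into
\begin{equation}\label{Ldef}
L=\int_0^1tV^2(1+t^2V^2)^{-1}dt=\tfrac12\log(1+V^2).
\end{equation}

\begin{prop}\label{p:HS}
Let $1\le p\le2$ and $V\in\Ss_p$, and let $p'$ be the conjugate exponent. Suppose that $\mu\mapsto\re m(i\mu)$ is a bounded smooth map from $[0,\infty)$ to $\Ss_{p'}$. Then $\zeta_V-\zeta_0$ is holomorphic in $\re s>0$ and equals $s\Tr L+o(s)$ as $s\downarrow0$.
\end{prop}

\begin{proof}
Both terms of $N_V$ in \eqref{split} are bounded and admissible with values in $\Ss_1$. For the first this is H\"older's inequality. For the second it holds because $V\in\Ss_2$ occurs twice. Hence \eqref{zmellin} continues to $\re s>0$ as $s\,\Mm[\Tr N_V](s)$, and it suffices to show that $\Tr N_V\to\Tr L$.

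Since $\re m$ is bounded in $\Ss_{p'}$ and tends weakly to $0$, approximation of $V$ by finite rank operators gives $\Tr(V\re m)\to0$. Strong convergence gives $m_{tV}V\to m_{tV}^\infty V$ and $mV\to iV$ in $\Ss_2$. So
\[
\Tr N'_V=-\int_0^1t\,\re\Tr(m_{tV}V\,mV)\,dt\longrightarrow\Tr L .\qedhere
\]
\end{proof}

\section{An Application to First-Order Global Boundary Problems}

\subsection{Analytic Preliminaries}
Put $\gamma u=u|_Y$ and $\gamma'v=-|\sigma|^{-1}\sigma^*v|_Y$. Green's formula then reads
\begin{equation}\label{green}
\la Du,v\ra-\la u,D^*v\ra=\la\gamma u,\gamma'v\ra_{H_Y}.
\end{equation}
It is unchanged when $(D,\gamma,\gamma')$ is replaced by $(D^*,\gamma',-\gamma)$. We use the following facts \cite{Se66,Se69,Gr99,BLZ,BGS}.

\begin{enumerate}
\item[(i)] The maps $\gamma,\gamma'$ extend to the maximal $L^2$ domains of $D,D^*$, with values in $H^{-1/2}(Y)$. Formula \eqref{green} persists if one of $u,v$ lies in $H^1$.
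\item[(ii)] $C$ is a classical \pdo\ of order $0$. The ranges of $C$ and $C^\perp$ on $H^{-1/2}(Y)$ are $\gamma\ker D$ and $\gamma'\ker D^*$, with kernels taken in $L^2$. For Dirac type, the principal symbols of $C$ and $C^\perp$ are the positive and negative spectral projections $\pi_\pm$ of $a$. In the product case $C-\Pi$ is smoothing, where $\Pi=1_{[0,\infty)}(A)$.
\item[(iii)] If $P$ is a well-posed orthogonal \pdo\ projection, then $D_P$ is Fredholm with domain in $H^1$, and $D_Pu\in H^k$ implies $u\in H^{k+1}$. Its kernel and cokernel are isomorphic to those of $S(P)$. Its adjoint is $D^*$ with the well-posed condition $P^\perp\gamma'v=0$.
\end{enumerate}

\noindent$\bullet$ {\bf Graph coordinates}

A projection $P$ lies in $Gr(D)$ exactly when $\ker P$ is the graph of a bounded operator $T:H^\perp\to H$. Extend $T$ by zero on $H$ and put $V=T+T^*$. Then
\[
P^\perp=(C^\perp+T)(1+T^*T)^{-1}(C^\perp+T^*),\qquad
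T=CP^\perp C^\perp(C+C^\perp P^\perp C^\perp)^{-1}.
\]
So $P_1-P_0\in\Ss_p$ if and only if $T_1-T_0\in\Ss_p$. Also $P$ is a classical \pdo\ if and only if $T$ is, and then $P-C$ and $T$ have the same order. Moreover
\begin{equation}\label{SS}
S(P)^*S(P)=(1+TT^*)^{-1}|_H,\qquad 1-(P-C)^2=(1+V^2)^{-1}.
\end{equation}
Thus $S(P)^*S(P)$ has a Fredholm determinant if and only if $T\in\Ss_2$, and this determinant is then $e^{-\Tr L}$.

\medskip\noindent$\bullet$ {\bf The relative inverse}

Let $G=D_C^{-1}$. Define $\Kk:H\to L^2(X,E^1)$ and $\Kk_*:H^\perp\to L^2(X,E^2)$ by
\[
\Kk^*=-\gamma'G^*,\qquad \Kk_*^*=\gamma G .
\]
By \eqref{green} and (ii), $\Kk\phi$ is the solution of $Du=0$ with $\gamma u=\phi$. Likewise $\Kk_*\phi$ is the solution of $D^*v=0$ with $\gamma'v=\phi$. As in \cite[\S3.1]{Sc02}, it follows that
\[
D_P^{-1}=G+\Kk T\Kk_*^* .
\]
Indeed, the right side applied to $f$ solves $Du=f$ with $\gamma u=(1+T)\Kk_*^*f\in\ker P$, and $D_P$ is injective because $H\cap\ker P=0$.

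We apply \S2 with $\mathfrak H=L^2(X,E^1\oplus E^2)$ and
\[
\wG=\begin{pmatrix}0&G\\G^*&0\end{pmatrix},\qquad
J=\Kk\oplus\Kk_*\ \text{ on }H_Y=H\oplus H^\perp .
\]
These lie in a Schatten class, since $\wG$ maps into $H^1(X)$ and $J^*$ into $H^{1/2}(Y)$. The off-diagonal entries of $\wG_V$ are $D_P^{-1}$ and its adjoint, so its eigenvalues are $\pm\lambda_j(P)^{-1/2}$. Hence
\begin{equation}\label{dict}
\Phi_V(R)=\sum_j\log^+\frac{R^2}{\lambda_j(P)},\qquad \zeta_V(s)=\Tr\Delta_P^{-s}.
\end{equation}

\noindent$\bullet$ {\bf Operators with a parameter}

We need a calculus containing both $C$ and the usual parameter-dependent operators. The following is a simple version of those of Grubb--Seeley \cite{GS} and Seiler \cite{Sei}. Write $\la\xi,\mu\ra=(1+|\xi|^2+\mu^2)^{1/2}$, and let $S^{k,l}$ be the space of symbols with
\[
|\partial_y^\alpha\partial_\xi^\beta\partial_\mu^jf(y,\xi,\mu)|\le c_{\alpha\beta j}\la\xi\ra^{k-|\beta|}\la\xi,\mu\ra^{l-j},\qquad\mu\ge0 .
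\]
Let $\Psi^{k,l}$ consist of the families of \pdo s on $Y$ with the following two properties.
\begin{itemize}
\item Their local symbols have expansions $f\sim\sum f_i$ with $f_i$ and $f-\sum_{i'<i}f_{i'}$ in $S^{k-i,l}$, where $f_i$ is homogeneous of degree $k+l-i$ in $(\xi,\mu)$ for $|\xi|\ge1$.
\item Off the diagonal, $\partial_\mu^j$ of the kernel is $O(\la\mu\ra^{l-j})$ in $C^\infty$.
\end{itemize}

The weights $\la\xi\ra^k\la\xi,\mu\ra^l$ are temperate uniformly in $\mu$. So the usual rules for products, adjoints, asymptotic sums and principal symbols apply, and elements of $\Psi^{0,0}$ are uniformly bounded on $H_Y$. We have $\Psi^{k+1,l-1}\subset\Psi^{k,l}$. Classical \pdo s of order $k$ lie in $\Psi^{k,0}$. Classical parameter-dependent (strongly polyhomogeneous) operators of order $l$ lie in $\Psi^{0,l}$. This applies to $\Lambda^l$, where $\Lambda=(W+\mu^2)^{1/2}$.

\begin{lem}\label{l:calc}
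{\rm(1)} If $F\in\Psi^{0,0}$ is invertible on $H_Y$ with uniformly bounded inverse, then $F^{-1}\in\Psi^{0,0}$.

{\rm(2)} If $F\in\Psi^{0,l}$ and $F(0)=0$, then $F/\mu\in\Psi^{0,l-1}$.
\end{lem}

\begin{proof}
(1) In a chart, apply $F(r\nu)$ to $e^{iry\cdot\xi}\varphi(y)$ and let $r\to\infty$. This shows that the principal symbol $f_0(y,\xi,\nu)$ has a uniformly bounded inverse for $|\xi|=1$, $\nu\ge0$. The usual construction then gives $F'\in\Psi^{0,0}$ with $FF'=1-R_1$ and $F'F=1-R_2$, where $R_i\in\Psi^{-\infty,0}$. We have
\[
F^{-1}=F'+F'R_1+R_2F^{-1}R_1 .
\]
The last term is in $\Psi^{-\infty,0}$ because $\|\partial_\mu^jF^{-1}\|=O(\la\mu\ra^{-j})$.

(2) The estimates are immediate for $\mu\ge\la\xi\ra$. For $\mu\le\la\xi\ra$ use $f/\mu=\int_0^1(\partial_\mu f)(y,\xi,t\mu)\,dt$.
\end{proof}

The construction in (1) depends continuously on auxiliary parameters.

\subsection{The Weyl Function}
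The Dirichlet problems for $D^*D+\mu^2$ and $DD^*+\mu^2$ are uniquely solvable for all $\mu\ge0$. Define Dirichlet-to-Neumann operators by
\begin{align*}
Q\gamma u&=\gamma'Du&&\text{if }(D^*D+\mu^2)u=0,\\
\widetilde Q\gamma'v&=-\gamma D^*v&&\text{if }(DD^*+\mu^2)v=0 .
\end{align*}
Taking $v=Du$ shows that $\widetilde QQ=\mu^2$. By \eqref{green},
\begin{equation}\label{energy}
\la Q\gamma u,\gamma u\ra=\|Du\|^2+\mu^2\|u\|^2,
\end{equation}
and similarly for $\widetilde Q$.

These Dirichlet problems are elliptic with parameter. Therefore $Q$ and $\widetilde Q$ are classical parameter-dependent \pdo s of order $1$, whose symbols are determined by the jets of the data along $Y$ (see \cite{Gr96,BFK} and \cite[Lemma 2.3]{Gr03}). The principal symbol $q(y,\xi,\mu)$ of $Q$ is obtained from the problem with frozen coefficients on the half-line.

At $\xi=0$ the solution of that problem is $e^{-\mu\tau|\sigma|^{-1}}\phi$. So $q(y,0,\mu)=\mu$, and the same then holds for $\widetilde Q$. This is the reason for our choice of inner product on $H_Y$. The mean value theorem in $\xi$, applied to $\partial_y^\alpha\partial_\mu^jq$ in the region $\mu\ge\la\xi\ra$, now gives
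\begin{equation}\label{Qmu}
Q-\mu,\ \widetilde Q-\mu\in\Psi^{1,0}.
\end{equation}
The other estimates needed for \eqref{Qmu} follow at once from those for a symbol of order $1$ in $(\xi,\mu)$. The principal symbol of $Q-\mu$ in this class is $q-\mu$.

Set
\[
M=C^\perp QC^\perp+C\widetilde QC,\qquad b=CQC^\perp M^{-1}.
\]

\begin{prop}\label{p:weyl}
$M$ is invertible with $M^{-1}\in\Psi^{0,-1}$, and
\begin{equation}\label{mQ}
m(i\mu)=i\mu M^{-1}-b-b^* .
\end{equation}
Both $b$ and $m-i$ lie in $\Psi^{1,-1}$, and \eqref{W} holds.
\end{prop}

\begin{proof}
If $\gamma u\in H^\perp$ in \eqref{energy}, then $\|u\|_{H^1}\le c\|Du\|$. The trace theorem with parameter gives $\la Q\gamma u,\gamma u\ra\ge c'\|\Lambda^{1/2}\gamma u\|^2$. The same argument applies to $\widetilde Q$ on $H$. Hence
\begin{equation}\label{coerc}
c^{-1}\Lambda\le M\le c\Lambda .
\end{equation}
Lemma \ref{l:calc}(1), applied to $\Lambda^{-1/2}M\Lambda^{-1/2}$, shows that $M^{-1}\in\Psi^{0,-1}$.

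For smooth $\phi\in H^\perp$ let $u=G(1+\mu^2G^*G)^{-1}\Kk_*\phi$. Since $(1-i\mu\wG)^{-1}=(1+i\mu\wG)(1+\mu^2\wG^2)^{-1}$, we have
\[
m\phi=i\mu J^*(i\mu u,Du)=-\mu^2\Kk^*u+i\mu\gamma u .
\]
Also $Du+\mu^2G^*u=\Kk_*\phi$, so $u\in H^2$. Applying $D^*$ and $\gamma'$ to this equation gives
\[
(D^*D+\mu^2)u=0,\qquad Q\gamma u=\phi+\mu^2\Kk^*u .
\]
Here $\gamma u\in H^\perp$ and $\Kk^*u\in H$. Therefore $\gamma u=M^{-1}\phi$ and $\mu^2\Kk^*u=b\phi$. This proves \eqref{mQ} on $H^\perp$.

The operator $\im m$ is block diagonal, and exchanging $D$ with $D^*$ shows that it equals $\mu M^{-1}$ on $H$ too. The operator $\re m$ is self-adjoint and block off-diagonal, so it equals $-b-b^*$. This proves \eqref{mQ}.

By \eqref{Qmu}, the operators $\mu M^{-1}-1=(\mu-M)M^{-1}$ and $b=C(Q-\mu)C^\perp M^{-1}$ lie in $\Psi^{1,-1}$. So $m$ is uniformly bounded and $\|(m-i)\phi\|\le c\mu^{-1}\|\phi\|_{H^1}$. This gives the strong limit in \eqref{W}.

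Finally $m\in\Psi^{0,0}$ vanishes at $\mu=0$, so $m/\mu\in\Psi^{0,-1}$. Using \eqref{coerc},
\[
\|m\phi\|^2\le c\mu^2\la\Lambda^{-2}\phi,\phi\ra\le c\mu\la\Lambda^{-1}\phi,\phi\ra\le c_0\la\mu M^{-1}\phi,\phi\ra .\qedhere
\]
\end{proof}

\begin{lem}\label{l:b}
If $D$ is of Dirac type, then $b\in\Psi^{0,-1}$. In the product case $b\in\Psi^{-\infty,-1}$.
\end{lem}

\begin{proof}
For Dirac type, $q=(a^2+\mu^2)^{1/2}-a$ commutes with $\pi_\pm$. So $C(Q-\mu)C^\perp\in\Psi^{1,0}$ has zero principal symbol, and lies in $\Psi^{0,0}$.

In the product case, locality of the symbol shows that $Q$ agrees modulo $\Psi^{-\infty,0}$ with the corresponding operator $(A^2+\mu^2)^{1/2}-A$ of the half-cylinder. The latter commutes with $\Pi$, and $C-\Pi$ is smoothing. By \eqref{Qmu}, $C(Q-\mu)C^\perp\in\Psi^{-\infty,0}$.
\end{proof}

\subsection{Proofs of Theorem A and of the Identity in Theorem B}

\begin{proof}[Proof of Theorem A]
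Let $T_t=T_0+t\dot T$ join the graph coordinates of $P_0$ and $P_1$, and let $V_t=T_t+T_t^*$. Then $\dot T$ is trace class, and
\begin{align*}
\Tr\big(\dot VV_t(1+V_t^2)^{-1}\big)&=\Tr\big((\dot TT_t^*+T_t\dot T^*)(1+T_tT_t^*)^{-1}\big)\\
&=\frac d{dt}\log\dF\big((1+T_tT_t^*)(1+T_0T_0^*)^{-1}\big).
\end{align*}
By Proposition \ref{p:sharp} and \eqref{SS}, the function $\Phi_{V_1}-\Phi_{V_0}$ is bounded, with limit
\[
\delta=-\log\dF\big(S_1^*S_1(S_0^*S_0)^{-1}\big).
\]
It vanishes for small $R$. So \eqref{zPhi} shows that $\zeta(P_1,P_0,s)$ is holomorphic in $\re s>0$ and equals $s\delta+o(s)$ as $s\downarrow0$.

By \eqref{dict},
\[
\sum_{j\le N}\log\lambda_j(P)=\max_{R>0}\big(2N\log R-\Phi_V(R)\big),
\]
and the maximum is attained at $R^2=\lambda_N(P)$. Therefore $\sum_{j\le N}\log\big(\lambda_j(P_0)/\lambda_j(P_1)\big)$ lies between the values of $\Phi_{V_1}-\Phi_{V_0}$ at $R^2=\lambda_N(P_1)$ and at $R^2=\lambda_N(P_0)$. Both values tend to $\delta$.
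\end{proof}

\begin{proof}[Proof of \eqref{scott} in Theorem B]
The last row of the table is contained in Theorem A. For the others, Proposition \ref{p:HS}, \eqref{SS} and \eqref{mQ} reduce us to showing that $b$ is a bounded smooth function with values in $\Ss_{p'}$. In the product case this is clear from Lemma \ref{l:b}.

For Dirac type we have $p'=\max(2,d)$. Since $b(0)=0$, Lemmas \ref{l:b} and \ref{l:calc}(2) give $b/\mu\in\Psi^{0,-2}$. So $b$ is a smooth family of operators of order $-2$, and these lie in $\Ss_{p'}$ because $2p'>d$. For $\mu\ge1$, Weyl's law for $W$ gives
\[
\|b\|_{p'}\le c\mu\|\Lambda^{-2}\|_{p'}\le c'\mu^{d/p'-1}\le c' .\qedhere
\]
\end{proof}

\begin{rem}\rm
On the Hilbert--Schmidt class the only obstruction to \eqref{scott} is the linear term in \eqref{split}. That term cancels between $T$ and $-T$. So let $D$ be any elliptic operator as above, let $P-C\in\Ss_2$, and let $P^\vee$ have graph coordinate $-T$. The proof of Proposition \ref{p:HS} gives
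\[
\zeta(P,C,s)+\zeta(P^\vee,C,s)=-2s\log\dF\big(S(P)^*S(P)\big)+o(s).
\]
\end{rem}

\section{An Application to Arbitrary Well-Posed Boundary Conditions}

In this section $P$, and hence $V$, is a classical \pdo. We use a theorem of Kontsevich and Vishik \cite{KV}; see also \cite{PS}. It states that if $F(s)$ is a holomorphic family of classical \pdo s of order $k-2s$ on a right half-plane containing $0$, then $\Tr F(s)$ continues meromorphically to that half-plane. The poles are simple, and the residue at $0$ is $\frac12\res F(0)$.

\begin{lem}\label{l:mellin}
Let $F\in\Psi^{k+1,-1}$ be admissible. Then
\[
\widehat F(s)=\int_0^\infty\mu^{-2s-1}F(\mu)\,d\mu
\]
is a holomorphic family of classical \pdo s of order $k-2s$ for $-\frac12<\re s<1$. The family $\sin(\pi s)\widehat F(s)$ extends as such to $\re s>-\frac12$. The homogeneous terms of the symbol are obtained by integrating those of $F$.
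\end{lem}

\begin{proof}
Let $[\xi]$ be smooth, positive, and equal to $|\xi|$ for $|\xi|\ge1$. If $f$ is a local symbol of $F$, then $\nu\mapsto f(y,\xi,[\xi]\nu)$ is an admissible function with values in the Fr\'echet space of classical symbols of order $k$. It is $O(\nu^{-1})$ at infinity. The symbol of $\widehat F(s)$ is
\[
[\xi]^{-2s}\int_0^\infty\nu^{-2s-1}f(y,\xi,[\xi]\nu)\,d\nu .
\]
The integral converges in the stated strip. By Taylor's formula it continues to the right with at most simple poles at the positive integers. The off-diagonal part of the kernel is treated in the same way.
\end{proof}

By Lemmas \ref{l:m} and \ref{l:calc}(1), $m_{tV}=(1-t\,mV)^{-1}m$ lies in $\Psi^{0,0}$ and is continuous in $t$. By \eqref{minf} and Proposition \ref{p:weyl}, $m_{tV}-m_{tV}^\infty\in\Psi^{1,-1}$. Hence $N_V-L\in\Psi^{1,-1}$. Also $1-\mu^2\Lambda^{-2}=W\Lambda^{-2}\in\Psi^{1,-1}$. Thus
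\[
F=N_V-L\mu^2\Lambda^{-2}
\]
is an admissible element of $\Psi^{1,-1}$, and so is $b$. We can therefore define classical \pdo s of order $0$ by
\begin{align}
\Rr&=-\int_0^\infty\Big(V\int_0^1\re\big[(1-t\,mV)^{-1}m\big]dt+\frac{\log(1+V^2)}2\,\frac{\mu^2}{W+\mu^2}\Big)\frac{d\mu}\mu,\label{Rdef}\\
B&=\int_0^\infty b(\mu)\,\frac{d\mu}\mu .\label{Bdef}
\end{align}
Here $m$ is given by \eqref{mQ}, and $\Rr=\widehat F(0)$.

\begin{proof}[Proof of Theorem C]
We have $\Mm[\mu^2\Lambda^{-2}](s)=W^{-s}$. So Proposition \ref{p:mellin} gives, for large $\re s$,
\[
\zeta(P,C,s)=s\Tr(LW^{-s})+\frac{2s\sin\pi s}\pi\Tr\widehat F(s).
\]
By Lemma \ref{l:mellin} and the theorem of Kontsevich and Vishik, this continues meromorphically to $\re s>-\frac12$. Near $0$ it equals
\[
\tfrac12\res L+s\big(\Tr^WL+\res\Rr\big)+O(s^2).
\]
Since $L=-\frac12\log(1-(P-C)^2)$ by \eqref{SS}, we obtain \eqref{C0} and \eqref{C1}.

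The term of degree $-d$ in the symbol of $\Rr$ is computed from finitely many terms of the symbols of $Q$, $\widetilde Q$, $C$, $P$ and $W$. The symbols of $Q$, $\widetilde Q$ and $C$ are determined by the jets of the data along $Y$. This proves locality.

Now let $V$ have order $-k$. By \eqref{split} and \eqref{mQ},
\begin{equation}\label{Rsplit}
\Rr=T^*B+TB^*+\Rr',\qquad \Rr'=\int_0^\infty\big(N'_V-L\mu^2\Lambda^{-2}\big)\frac{d\mu}\mu .
\end{equation}
The operator
\[
m_{tV}Vm-i\,m_{tV}^\infty V=(m_{tV}-m_{tV}^\infty)Vm+m_{tV}^\infty V(m-i)
\]
lies in $\Psi^{1-k,-1}$, and $L$ has order $-2k$. So the bracket in \eqref{Rsplit} lies in $\Psi^{1-2k,-1}$, and $\Rr'$ has order $-2k$.

If $V$ is Hilbert--Schmidt we may take $2k>d$. Then $\res\Rr'=0$ and $\Tr^WL=\Tr L$. Since $\res(TB^*)=\overline{\res(T^*B)}$, formula \eqref{C2} follows.
\end{proof}

\section{An Application to Dirac Operators}

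\subsection{The Symbol of $B$}
Suppose that on a collar the principal symbol of $D^*D$ is given by the metric. Use parallel transport in $\tau$ and the square root of the volume density to identify the $L^2$ sections over the collar unitarily with $H_Y$-valued functions of $\tau$. Then $D=\sigma(\partial_\tau+A+\Omega)$, where $\sigma$ is unitary, $A=A_\tau$ is self-adjoint, and $\Omega=\Omega_\tau$ is a skew-adjoint endomorphism. The principal symbol $a$ of $A$ satisfies $a^2=r^2$, where $r=|\xi|$. A dot now denotes $\partial_\tau$. At $\tau=0$ put
\[
\kappa=(r^2+\mu^2)^{1/2},\qquad \Pi=1_{[0,\infty)}(A),\qquad \theta=\pi_+\big(\dot a-[a,\Omega]\big)\pi_- .
\]

\begin{prop}\label{p:symb}
The operators $B$ and $C\Pi^\perp C^\perp$ have order $-1$, and both have principal symbol $\theta/4r^2$.
\end{prop}

The symbol of order $-1$ of $C-\Pi$ has also been studied in \cite[\S9]{BGS}.

\begin{proof}
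We use the Riccati equation for the Dirichlet-to-Neumann operator, as in \cite{LU}. Let $Q_\tau$ be the operator $Q$ for the manifold $X\setminus([0,\tau)\times Y)$. A solution of $(D^*D+\mu^2)u=0$ satisfies
\[
\dot u=-(A+\Omega+Q)u,\qquad(\partial_\tau-A+\Omega)Qu=-\mu^2u .
\]
Hence
\begin{equation}\label{ricc}
\dot Q=(Q+A)^2-A^2-\mu^2+[Q,\Omega].
\end{equation}
Write $Q=K-A+Q_0$, where $K=(A^2+1+\mu^2)^{1/2}$. Then $Q_0$ is a classical parameter-dependent operator of order $0$. Let $q_0$ be its principal symbol. The terms of degree $1$ in \eqref{ricc} give $2\kappa q_0=\dot\kappa-\dot a+[a,\Omega]$, so that $\pi_+q_0\pi_-=-\theta/2\kappa$.

The operator $E=\Pi-C$ has order $-1$. Since $\Pi$ and $C$ are projections, its principal symbol $e$ satisfies $\pi_\pm e\pi_\pm=0$. Now
\[
CQC^\perp=(\Pi-E)(K-A-\mu+Q_0)(\Pi^\perp+E),
\]
and $K-A-\mu\in\Psi^{1,0}$ commutes with $\Pi$. So the principal symbol of $CQC^\perp$ in $\Psi^{0,0}$ is
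\[
-\frac\theta{2\kappa}+\big((\kappa-r-\mu)-(\kappa+r-\mu)\big)\pi_+e\pi_-
=-\frac\theta{2\kappa}-2r\,\pi_+e\pi_- .
\]
This vanishes at $\mu=0$, because $b(0)=0$. Thus $\pi_+e\pi_-=-\theta/4r^2$. This proves the assertion for $C\Pi^\perp C^\perp=-CEC^\perp$.

The principal symbols of $Q$ and $\widetilde Q$ are $\kappa-a$ and $\kappa+a$, so that of $M$ is $\kappa+r$. Hence $b$ has principal symbol
\[
\frac{\theta\,(\kappa-r)}{2r\kappa(\kappa+r)} .
\]
Finally
\[
\int_0^\infty\frac{\kappa-r}{\kappa(\kappa+r)}\frac{d\mu}\mu=\int_r^\infty\frac{d\kappa}{(\kappa+r)^2}=\frac1{2r}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem D}
For the Dirac operator of a Dirac bundle the tangential operator is formally self-adjoint \cite{BB}, so $\Omega=0$. Clifford multiplication and the unit normal are parallel in $\tau$. Therefore $\dot a(\xi)=\pm a(\mathrm{II}\,\xi)$, where $\mathrm{II}$ is the shape operator and the sign depends on its convention.

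Let $\xi'$ be the component of $\mathrm{II}\,\xi$ orthogonal to $\xi$. Then $a(\xi')$ anticommutes with $a(\xi)$. So $\theta=\pm a(\xi')\pi_-$, and for $d\ge2$
\begin{equation}\label{theta}
\tr\theta^*\theta=\tfrac\ell2|\xi'|^2 .
\end{equation}
In particular $\theta$ vanishes identically if and only if $Y$ is totally umbilic.

(1) Operators of order $2-n=1-d$ are Hilbert--Schmidt when $d\ge3$, so \eqref{C2} applies. If $\theta=0$, then $T^*B$ has order at most $-d-1$ and its residue vanishes. Otherwise choose $T=CTC^\perp$ with principal symbol $r^{-d}\theta$, which has degree $1-d$. Then
\[
\res(T^*B)=\frac1{4(2\pi)^d}\int_{S^*Y}\tr\theta^*\theta>0,
\]
and \eqref{scott} fails.

(2) Here $d=2$. By Proposition \ref{p:symb} and the formula for $T$ in \S3.1, the operators $T$ and $B$ have the same principal symbol $\theta/4r^2$, of order $-1$. On the unit circle of $T^*_yY$ we have $|\xi'|=\frac12|k_1-k_2||\sin2\varphi|$, where $\varphi$ is the angle to a principal direction. So by \eqref{theta}
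\[
\res(T^*T)=\frac1{4\pi^2}\cdot\frac1{16}\cdot\frac\ell2\cdot\frac\pi4\int_Y(k_1-k_2)^2=w .
\]
Thus $\res(T^*B)=\res(TB^*)=w$ and $\res L=\frac12\res V^2=w$. This gives $\zeta(P,C,0)=w/2$.

In $\Psi^{0,0}$, both $m$ and $m_{tV}$ have the scalar principal symbol $i\mu/(\kappa+r)$. By \eqref{split} and \eqref{Rsplit}, the principal symbol of $\Rr'$ is therefore that of $\frac12V^2$ multiplied by
\[
\int_0^\infty\Big(\frac{\mu^2}{(\kappa+r)^2}-\frac{\mu^2}{\kappa^2}\Big)\frac{d\mu}\mu
=\int_1^\infty\Big(\frac x{(x+1)^2}-\frac1x\Big)dx=-\frac12-\log2 .
\]
Hence $\res\Rr=2w-(\frac12+\log2)w$. \qed

\subsection{Optimality in Theorem B}
In the first two rows of the table, $p=2$ cannot be increased because the right side of \eqref{scott} is undefined outside $\Ss_2$.

For the third row, take the Euclidean Dirac operator on a non-spherical solid ellipsoid in $\mathbb R^n$. The counterexample in Theorem D(1) has order $1-d$. It therefore lies in $\Ss_p$ for every $p>d/(d-1)=(n-1)/(n-2)$.

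For the last row, take anticommuting Hermitian involutions $\Gamma_1,\dots,\Gamma_{d+1}$. On $[0,1]\times\mathbb T^d$ let $D=\partial_\tau+\Aa$, where $\Aa$ is the constant coefficient operator with symbol $a+\varepsilon\Omega$ and
\[
a=\sum_{j=1}^d\xi_j\Gamma_j,\qquad\Omega=i\xi_1\Gamma_{d+1}.
\]
For $|\varepsilon|<1$ this operator is elliptic. Expansion in Fourier series shows that neither $D$ nor $D^*$ has a non-zero solution vanishing on the boundary.

At $\tau=0$, the principal symbol of $Q$ satisfies $(q+a)^2-a^2-\mu^2+\varepsilon[q,\Omega]=0$. It is smooth in $\varepsilon$. So $q=\kappa-a+\varepsilon q_0+O(\varepsilon^2)$, with $2\kappa q_0=[a,\Omega]$. Similarly $C$ has principal symbol $\pi_+-\varepsilon e+O(\varepsilon^2)$, with $\pi_\pm e\pi_\pm=0$. The calculation in Proposition \ref{p:symb} now applies to the coefficient of $\varepsilon$. It shows that the symbol of order $0$ of $B$ is
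\[
B_0=\frac{\varepsilon\theta}{4r^2}+O(\varepsilon^2),\qquad\theta=-\pi_+[a,\Omega]\pi_-=-2r\,\Omega\pi_- .
\]
Thus $B_0$ is not identically zero for small $\varepsilon\ne0$.

Choose $T=CTC^\perp$ with principal symbol $r^{-d}B_0$. Then $T\in\Ss_p$ for every $p>1$, while
\[
\res(T^*B)=(2\pi)^{-d}\int_{S^*Y}\tr B_0^*B_0>0 .
\]
By \eqref{C2}, formula \eqref{scott} fails. This completes the proof of Theorem B. It also shows that the trace class in Theorem A cannot be replaced by any larger Schatten class. \qed

\end{document}
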